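\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\defn}[1]{\textsl{#1}}

\title{Small indecomposable polytopes with decomposable faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polytope can be Minkowski indecomposable although all its faces of some dimensions are decomposable. Pineda-Villavicencio asked for the least number of vertices of an indecomposable $d$-polytope for which these dimensions form a prescribed set~$S$. We show that the logarithm of this number has order~$(d/k)\log k$, where~$k = \min S$. For~$k \le 3$, we determine the number up to a polynomial factor. In particular, a $d$-polytope whose $3$-faces are all decomposable has at least~$3^{d/2}$ vertices, a bound attained by products of triangles. Our upper bounds come from connected sums which cut the type cone of a product of simplices down to a ray.

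\medskip
\noindent
\textsc{msc classes.} 52B05, 52B11, 52B12
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the size of indecomposable polytopes whose faces are decomposable. A polytope is \defn{indecomposable} if all its Minkowski summands are homothetic to it, that is, if its type cone~\cite{McM73} is a ray modulo translations. The classical examples are pyramids and simplicial polytopes of dimension at least~$3$, which owe this property to their triangular faces~\cite{She63}. However, indecomposability need not be visible on the faces. Z.~Smilansky found an indecomposable $4$-polytope with decomposable facets~\cite{Smi86}. Recently, G.~Pineda-Villavicencio constructed, for each~$d \ge 4$, an indecomposable $d$-polytope whose faces of dimensions~$2, \dots, d-1$ are all decomposable~\cite{Pin26}.

Following~\cite{Pin26}, we associate with a $d$-polytope~$P$ the set
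\[
\cD(P) := \{ k \in \{2, \dots, d-1\} \mid \text{all $k$-faces of~$P$ are decomposable} \}.
\]
We denote by~$n_d(S)$ the least number of vertices of an indecomposable $d$-polytope~$P$ with~$\cD(P) = S$. Such a polytope can only exist if~$2 \in S$ implies~$3 \in S$, see~\cite{Smi87} and~\cite[Eq.~(1.2)]{Pin26}. The determination of~$n_d(S)$ is posed in~\cite[Problem~1.10]{Pin26}. The simplex gives~$n_d(\varnothing) = d+1$. The bounds recorded in~\cite{Pin26} for general~$d$ concern three sets:
\[
n_d(\{2,3\}) = O(d\,2^d),
\qquad
n_d(\{2, \dots, d-1\}) = O(d\,2^d),
\qquad
n_d(\{3, \dots, d-1\}) \le 2^d-d \quad (d \ge 5).
\]
The first two have the right exponential order, since a $d$-polytope without triangles has at least~$2^d$ vertices by a theorem of G.~Blind and R.~Blind~\cite{BB90}. That theorem gives no information when~$2 \notin S$. Our main result covers all sets~$S$, and shows that the growth of~$n_d(S)$ is governed by the least element of~$S$. For~$k \ge 2$, let~$\gamma_k > 1$ be defined by~$\gamma_k^{k-1} = \gamma_k^{k-2} + 1$.

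\begin{theorem}
\label{thm:main}
Let~$d \ge 4$, let~$\varnothing \ne S \subseteq \{2, \dots, d-1\}$ be such that~$2 \in S$ implies~$3 \in S$, and let~$k := \min S$. Then
\begin{enumerate}[(i)]
\item $n_d(S) \ge \gamma_k^d$,
\item $n_d(S) \ge k^{d/(k-1)}$ if~$k \le 3$,
\item there is an indecomposable $d$-polytope~$P$ with~$\cD(P) = S$ and at most~$2d^8\,k^{d/(k-1)}$ vertices.
\end{enumerate}
\end{theorem}

For instance, $n_d(\{3, \dots, d-1\})$ equals~$3^{d/2}$ up to a polynomial factor, which is exponentially smaller than the previous bound. In general, we obtain the following estimates.

\begin{corollary}
\label{coro:growth}
With the notations of Theorem~\ref{thm:main}, set~$L := \frac{d}{k-1} \ln k$. Then
\begin{enumerate}[(i)]
\item $L/2 \le \ln n_d(S) \le 10L$ for all~$d$ and~$S$,
\item $\ln n_d(S) = (1+o(1))L$ as~$d \to \infty$, if~$k \le 3$, and also if~$k \to \infty$ with~$k = o(d)$,
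\item along any sequence of pairs~$(d,S)$, the number~$n_d(S)$ is bounded by a polynomial in~$d$ if and only if~$d/k$ is bounded.
\end{enumerate}
\end{corollary}

The lower bounds hold for every polytope with decomposable $k$-faces, and reduce to the vertex bound of~\cite{BB90} when~$k = 2$. The proof of Theorem~\ref{thm:main} has three ingredients:
\begin{itemize}
\item each facet either carries a large pyramidal face or misses a large face (Proposition~\ref{prop:avoid}),
\item when all $3$-faces are decomposable, a facet which misses only the vertices of a ridge has at least twice as many vertices as this ridge (Proposition~\ref{prop:twice}),
\item two factors of a product of simplices can be forced to dilate together, without creating any large indecomposable face (Lemma~\ref{lem:bricks}).
\end{itemize}

Our answer is asymptotic, and we do not compute the exact values of~$n_d(S)$. For fixed~$k \ge 4$, a gap also remains between the bases~$\gamma_k$ and~$k^{1/(k-1)}$ of the two exponentials.

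Section~\ref{sec:preliminaries} collects the necessary background on faces, type cones and connected sums. The lower bounds are proved in Section~\ref{sec:lower}. The construction is presented in Section~\ref{sec:upper}, which ends with the proof of Corollary~\ref{coro:growth}.

\section{Preliminaries}
\label{sec:preliminaries}

The material of this section is classical. We refer to~\cite{Zie95} for the general theory of polytopes.

\subsection{Faces and vertex figures}

We write~$f_0(P)$ for the number of vertices of a polytope~$P$. Both~$P$ and~$\varnothing$ count as faces of~$P$, and~$\dim \varnothing = -1$. A \defn{ridge} is a face of codimension~$2$. An affine function is \defn{generic} if it takes distinct values on the vertices, and we view these values as heights.

The \defn{vertex figure}~$P/u$ is the section of~$P$ by a hyperplane separating the vertex~$u$ from the other vertices. Its $i$-faces correspond to the $(i+1)$-faces of~$P$ containing~$u$. We use two standard facts about a proper face~$G$ of~$P$. The vertices outside~$G$ induce a connected subgraph of the graph of~$P$, and the faces of dimension~$\dim G + 1$ containing~$G$ affinely span~$P$.

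\subsection{Type cones and scalings}

A \defn{scaling} of a polytope~$P \subset \R^d$ is a real function~$\lambda$ on its edges for which there is a map~$\varphi$ from its vertices to~$\R^d$ with
\[
\varphi(v) - \varphi(w) = \lambda(vw) \, (v-w) \qquad \text{for each edge } vw.
\]
The map~$\varphi$ is unique up to translation. The scalings form the linear span of the type cone of~$P$ modulo translations, whence the following criterion. For the version with real values, see also~\cite[Sect.~2.1]{Pin26}.

\begin{proposition}[{\cite{She63, McM73, Kal82}}]
\label{prop:criterion}
A polytope of positive dimension is indecomposable if and only if all its scalings are constant.
\end{proposition}

A scaling restricts to a scaling on each face. It is constant on each triangle, and takes equal values on opposite sides of each parallelogram. This has the following consequences.

\begin{example}
\label{exm:scalings}
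Pyramids, and in particular simplices, are indecomposable. A product of two polytopes of positive dimension is decomposable. For a scaling~$\lambda$ of~$P \times Q$, the value~$\lambda(e \times \{w\})$ does not depend on the vertex~$w$ of~$Q$ and defines a scaling of~$P$, and symmetrically for~$Q$.
\end{example}

For a sequence~$\mu = (\mu_1, \dots, \mu_m)$ of positive integers, let~$\Delta_\mu$ be the product of simplices of dimensions~$\mu_1, \dots, \mu_m$. By Example~\ref{exm:scalings}, a scaling of~$\Delta_\mu$ is described by its \defn{values}~$s_1, \dots, s_m$, one for each factor.

\subsection{Connected sums}

Two polytopes can be glued along a common facet after a projective transformation, see~\cite{Ric96}. Projective transformations preserve decomposability~\cite{Kal84}. We include a proof of the next statement since we need to follow the scalings through this operation.

\begin{lemma}
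\label{lem:connectedSum}
Let~$P$ and~$Q$ be $d$-polytopes with~$d \ge 3$, and identify a facet~$F$ of~$P$ with a facet of~$Q$ by an affine isomorphism. There is a projective transformation~$T$ such that~$P \# Q := P \cup T(Q)$ is a polytope, and
\begin{enumerate}[(i)]
\item the proper faces of~$P \# Q$ are the proper faces of~$P$ and of~$T(Q)$, except~$F$,
\item a face~$G$ of~$Q$ is decomposable if and only if~$T(G)$ is,
\item each scaling~$\lambda$ of~$P \# Q$ induces a scaling~$\lambda_Q$ of~$Q$ which agrees with~$\lambda$ on~$F$, and which is constant if and only if~$\lambda$ is constant on~$T(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Place~$P$ in~$\{x_d \le 0\}$ and~$Q$ in~$\{x_d \ge 0\}$, with the origin in the relative interior of~$F = P \cap Q$. The map~$T(x) := x/(1+Kx_d)$ fixes~$F$ pointwise. As~$K \to \infty$, the vertices of~$T(Q)$ outside~$F$ tend to the origin. For large~$K$, they thus strictly satisfy the inequalities of all facets of~$P$ other than~$F$. A facet of~$Q$ other than~$F$ has an inequality~$\langle a, x \rangle \le 1$, which becomes~$\langle a, y \rangle + Ky_d \le 1$ for~$T(Q)$. For large~$K$, it is strictly satisfied by all vertices of~$P$ outside~$F$. Hence these two families of inequalities together define~$P \cup T(Q)$, and each of them defines the same facet as before. This proves~(i).

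Let~$\varphi$ realize a scaling~$\kappa$ of a face~$G$ of~$Q$, and set~$\psi(Tv) := \varphi(v) - K\varphi_d(v) \, Tv$. Using~$v = (1+Kv_d) \, Tv$, we find for each edge~$vw$ that
\[
\psi(Tv) - \psi(Tw) = \kappa'(vw) \, (Tv - Tw),
\qquad\text{where}\qquad
\kappa'(vw) := \kappa(vw) + K \big( \kappa(vw) \, v_d - \varphi_d(v) \big).
\]
Note that the last expression is symmetric in~$v$ and~$w$. If~$\kappa$ is constant, then~$\varphi(v) = \kappa v + t$ and~$\kappa' = \kappa - Kt_d$ is constant. The same construction with~$-K$ inverts the map~$\varphi \mapsto \psi$. This proves~(ii). Finally, take~$G = Q$. The coordinate~$\psi_d$ is constant on~$F$, so we can assume that it vanishes there. Then~$\varphi_d$ vanishes on~$F$ as well, and~$\kappa' = \kappa$ on~$F$. This proves~(iii).
\end{proof}

\section{Polytopes with decomposable faces}
\label{sec:lower}

This section proves Theorem~\ref{thm:main}\,(i) and~(ii) by packing disjoint faces. We find these faces in Section~\ref{subsec:avoid}. We then count their vertices for arbitrary~$k$ in Section~\ref{subsec:arbitrary}, and more carefully for~$k = 3$ in Section~\ref{subsec:three}.

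\subsection{Faces avoiding a facet}
\label{subsec:avoid}

We start with an elementary observation on the two sides of a hyperplane.

\begin{lemma}
\label{lem:sides}
Let~$g$ be a generic affine function on a $d$-polytope~$P$.
\begin{enumerate}[(i)]
\item If~$g$ vanishes on no vertex, there are possibly empty faces~$A$ and~$B$ such that~$g < 0$ on~$A$, $g > 0$ on~$B$, and~$\dim A + \dim B \ge d-1$.
\item Each vertex~$u$ is the highest vertex of a face~$A$ and the lowest vertex of a face~$B$ with~${\dim A + \dim B \ge d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction, the case~$d = 0$ being clear. For~(ii), note that~$g - g(u)$ vanishes on no vertex of~$P/u$. Apply~(i) in~$P/u$ to a generic perturbation of this function. The two resulting faces correspond to faces of~$P$ whose dimensions sum to at least~$(d-2)+2$.

Statement~(i) is clear if~$g$ has constant sign on~$P$. Otherwise, let~$u$ be the lowest vertex with~$g(u) > 0$, and take~$A$ and~$B$ as in~(ii). Then~$g$ is positive on~$B$, and negative on all vertices of~$A$ except~$u$. It remains to replace~$A$ by one of its facets not containing~$u$, which is empty if~$A = \{u\}$.
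\end{proof}

\begin{proposition}
\label{prop:avoid}
Let~$F$ be a facet of a $d$-polytope~$P$, with~$d \ge 1$. Let~$G$ be a possibly empty face disjoint from~$F$, and assume that some vertex of~$P$ is not in~$F \cup G$. Then there are a vertex~$u \notin F \cup G$ and faces~$A, B$ containing~$u$ such that
\begin{itemize}
\item $A$ is a pyramid with apex~$u$ and base in~$F$,
\item $B$ is disjoint from~$F$,
\item $\dim A + \dim B \ge d$.
\end{itemize}
In particular, if all $k$-faces of~$P$ are decomposable, then~$\dim B \ge d-k+1$.
\end{proposition}

\begin{example}
For~$k = 2$, each facet of a polytope without triangles is disjoint from another facet. This yields the vertex bound of~\cite{BB90}. In a product of $(k-1)$-simplices, the vertices outside a facet form a single face of dimension~$d-k+1$, so the last inequality is tight.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:avoid}]
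Let~$\ell_F$ and~$\ell_G$ be affine functions which are nonnegative on~$P$, and whose zero sets in~$P$ are~$F$ and~$G$. Let~$s > 0$ be the minimum of~$\ell_F/\ell_G$ over the vertices outside~$F \cup G$. The function~$\ell_F - s\ell_G$ is negative on~$F$ and positive on~$G$, and its minimum on the remaining vertices is~$0$. Perturb it slightly into a generic function, and let~$u$ be the lowest vertex outside~$F$. Then~$u \notin G$, and the vertices lower than~$u$ are exactly those of~$F$.

Take~$A$ and~$B$ as in Lemma~\ref{lem:sides}\,(ii). Then~$B$ has no vertex in~$F$, so~$B \ne P$ and~$\dim A \ge 1$. All vertices of~$A$ except~$u$ lie in~$F$, so~$A$ is a pyramid. Finally, a pyramid of dimension at least~$k$ has a $k$-face which is a pyramid, hence indecomposable. Thus~$\dim A \le k-1$ if all $k$-faces of~$P$ are decomposable.
\end{proof}

\subsection{Decomposable $k$-faces}
\label{subsec:arbitrary}

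The following statement implies Theorem~\ref{thm:main}\,(i). Since~$\gamma_2 = 2$, it also gives Theorem~\ref{thm:main}\,(ii) for~$k = 2$.

\begin{theorem}
\label{thm:lower}
If all $k$-faces of a $d$-polytope~$P$ are decomposable, then~$f_0(P) \ge \gamma_k^d$. Moreover,
\[
\gamma_k^{k-1} \ge \max \Big( \sqrt{k}, \, \frac{k-1}{\ln k} \Big).
\]
\end{theorem}

\begin{proof}
Write~$\gamma := \gamma_k$. For~$0 \le i \le k-2$, we have~$\gamma^{i+1} - \gamma^i \le \gamma^{k-2}(\gamma-1) = 1$. Hence~$\gamma^d \le d+1 \le f_0(P)$ for~$d \le k-1$. For~$d \ge k$, Proposition~\ref{prop:avoid} with~$G = \varnothing$ provides a facet and a $(d-k+1)$-face which are disjoint. Both inherit the hypothesis, so~$f_0(P) \ge \gamma^{d-1} + \gamma^{d-k+1} = \gamma^d$ by induction.

Now set~$y := \gamma^{k-1}$, so that~$1 < y \le k$. We have~$1 = y(1-1/\gamma) \le y \ln \gamma$, that is, $y \ln y \ge k-1$. Since~$\ln y \le \ln k$, we get~$y \ge (k-1)/\ln k$. Since~$\ln y \le y-1$, we get~$y^2 \ge k-1+y \ge k$.
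\end{proof}

\subsection{Decomposable $3$-faces}
\label{subsec:three}

For~$k = 3$, the constant~$\gamma_3$ is the golden ratio. We now replace it by the optimal constant~$\sqrt{3}$, which completes the proof of Theorem~\ref{thm:main}\,(ii).

\begin{theorem}
\label{thm:three}
If all $3$-faces of a $d$-polytope~$P$ are decomposable, then~$f_0(P) \ge 3^{d/2}$.
\end{theorem}

\begin{example}
Products of triangles attain this bound. In contrast, a product of triangular bipyramids has no pyramidal $3$-face, but has only~$5^{d/3} < 3^{d/2}$ vertices. Excluding pyramids, which was enough for Theorem~\ref{thm:lower}, is therefore not enough here.
\end{example}

The full strength of the hypothesis is needed only when the two faces in the proof of Theorem~\ref{thm:lower} contain all vertices.

\begin{proposition}
\label{prop:twice}
Let~$P$ be a $d$-polytope with~$d \ge 3$ whose $3$-faces are all decomposable. If the vertices outside a facet~$F$ are exactly those of a ridge~$G$, then~$f_0(F) \ge 2f_0(G)$.
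\end{proposition}

\begin{proof}
Let~$H$ and~$H'$ be the two facets containing~$G$. Each vertex of~$G$ has a neighbor in~$H \smallsetminus G$ and a neighbor in~$H' \smallsetminus G$. These neighbors lie in~$F$, and are distinct since~$H \cap H' = G$. It thus suffices to prove that no vertex of~$F$ has two neighbors in~$G$.

Suppose that~$v \in F$ has two such neighbors. The vertices of~$P/v$ outside its facet~$F/v$ induce a connected graph, so two of them are adjacent. This gives a $2$-face~$\tau$ of~$P$ whose two edges at~$v$ leave~$F$. Thus~$\tau \cap F = \{v\}$, and all other vertices of~$\tau$ lie in its proper face~$\tau \cap G$. Hence~$\tau$ is a triangle~$vuu'$, where~$e := uu'$ is an edge of~$G$.

Each $3$-face~$\Phi$ containing~$\tau$ has exactly one other $2$-face~$\sigma$ containing~$e$, and is affinely spanned by~$\tau \cup \sigma$. These $3$-faces together span~$P$, whereas~$G \cup \tau$ only spans a hyperplane. We can therefore choose~$\Phi$ with~$\sigma \not\subseteq G$. Then~$\Phi \cap G = e$, so~$u$ and~$u'$ are the only vertices of~$\Phi$ outside~$F$.

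A $2$-face of~$\Phi$ containing exactly one of~$u, u'$ has all its other vertices in~$F$, so it is a triangle. Consequently, all $2$-faces of~$\Phi$ around~$u$ are triangles, except possibly~$\sigma$, and the same holds around~$u'$. A scaling of~$\Phi$ thus takes a single value on all edges incident to~$u$ or~$u'$. These edges form a connected spanning subgraph of~$\Phi$, since each vertex of the proper face~$\Phi \cap F$ has a neighbor outside this face. The associated map~$\varphi$ is thus a homothety, and the scaling is constant. Hence~$\Phi$ is indecomposable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We argue by induction, the cases~$d \le 2$ being immediate. For~$d \ge 3$, let~$F$ be a facet. By Proposition~\ref{prop:avoid}, there is a ridge~$G$ disjoint from~$F$. If~$F \cup G$ contains all vertices, then~$f_0(P) \ge 3f_0(G) \ge 3^{d/2}$ by Proposition~\ref{prop:twice}.

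Assume now that some vertex is not in~$F \cup G$. If~$d = 3$, then~$f_0(P) \ge 3+2+1 > 3^{3/2}$. If~$d \ge 4$, Proposition~\ref{prop:avoid} applied to~$F$ and~$G$ gives a ridge~$G' \ne G$ disjoint from~$F$. The intersection~$G \cap G'$ lies in a facet of~$G'$. Applying Proposition~\ref{prop:avoid} inside~$G'$, we find a $(d-4)$-face~$G''$ of~$G'$ disjoint from~$G$. As~$F$, $G$ and~$G''$ are pairwise disjoint,
\[
f_0(P) \ge \Big( \frac{1}{\sqrt{3}} + \frac{1}{3} + \frac{1}{9} \Big) \, 3^{d/2} > 3^{d/2}.
\qedhere
\]
\end{proof}

\section{Indecomposable polytopes with few vertices}
\label{sec:upper}

We now prove Theorem~\ref{thm:main}\,(iii). We fix~$k \ge 2$ and glue polynomially many polytopes along products of simplices of dimension less than~$k$. We describe the gluing in Section~\ref{subsec:chains} and the pieces in Section~\ref{subsec:bricks}. We then exclude all indecomposable proper faces of dimension at least~$k$ in Section~\ref{subsec:core}, and insert the prescribed ones in Section~\ref{subsec:prescribed}.

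\subsection{Chains of bricks}
\label{subsec:chains}

A \defn{chain} is a sequence of $d$-polytopes~$Q_1, \dots, Q_r$, called \defn{bricks}, where a facet of~$Q_i$, its \defn{exit}, is affinely identified with a facet of~$Q_{i+1}$, its \defn{entrance}. The entrance and the exit of a brick are required to be distinct. We call the identified facets the \defn{joints}. The \defn{sum} of the chain is the polytope~$Q_1 \# (Q_2 \# (\cdots \# Q_r))$. Repeated applications of Lemma~\ref{lem:connectedSum} give the following statement.

\begin{lemma}
\label{lem:chain}
Let~$P$ be the sum of a chain of $d$-polytopes, with~$d \ge 3$.
\begin{enumerate}[(i)]
\item The proper faces of~$P$ are projective images of the proper faces of the bricks other than the joints. This correspondence preserves decomposability, and leaves the faces of~$Q_1$ unchanged.
\item Assume that whenever scalings of the bricks agree on all joints, they are all constant. Then~$P$ is indecomposable.
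\end{enumerate}
\end{lemma}

\subsection{Connectors and locks}
\label{subsec:bricks}

Our starting point is the following polytope of Pineda-Villavicencio. It is his polytope~$\mathsf{R}_4$, in the coordinates~$x_i = 1-y_i$.

\begin{proposition}[{\cite[Prop.~3.1, Thm.~3.2 and its proof]{Pin26}}]
\label{prop:R}
The polytope
\[
R := \{ x \in \R_{\ge 0}^5 \mid x_1 + \dots + x_5 = 3 \text{ and } x_i + x_j \le 2 \text{ for all } i < j \}
\]
is an indecomposable $4$-polytope with $35$ vertices, whose $2$-faces and $3$-faces are all decomposable. The map~$x \mapsto (x_1+x_2, \, x_1+x_3, \, x_1+x_4)$ identifies its facet~$x_5 = 0$ with the cube~$[1,2]^3$.
\end{proposition}

A product with~$R$ has indecomposable $4$-faces, which we may have to avoid. We therefore cap~$R$ with a cube. Let~$\Gamma := [0,1]^4 \# R$, where the facet~$x_4 = 0$ of the cube is identified with the facet~$x_5 = 0$ of~$R$. This polytope has~$16+35-8 = 43$ vertices.

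\begin{lemma}
\label{lem:Gamma}
All faces of~$\Gamma$ of dimension at least~$2$, including~$\Gamma$ itself, are decomposable. Each scaling of~$\Gamma$ takes one value on the edges of the cube in direction~$e_4$, and one value on all other edges.
\end{lemma}

\begin{proof}
A scaling is constant on the copy of~$R$, which contains edges of the cube in directions~$e_1, e_2, e_3$. It is also constant on each parallel class of edges of the cube. This proves the second assertion. The map~$\varphi$ equal to~$e_4$ on the facet~$x_4 = 1$ and to~$0$ on all other vertices gives a nonconstant scaling, so~$\Gamma$ is decomposable. Its proper faces are proper faces of the cube or of the copy of~$R$.
\end{proof}

Let~$M(d,m)$ be the set of sequences of~$m$ integers in~$\{1, \dots, k-1\}$ with sum~$d-1$. We use two kinds of bricks, whose entrances and exits are of the form~$\Delta_\mu$ with~$\mu \in M(d,m)$.
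\begin{itemize}
\item Suppose that~$\mu$ and~$\mu + e_i - e_j$ are distinct elements of~$M(d,m)$. The corresponding \defn{connector} is the product~$\Delta_{\mu+e_i}$. Its entrance~$\Delta_\mu$ is obtained by passing to a facet of the $i$th factor, and its exit~$\Delta_{\mu+e_i-e_j}$ by passing to a facet of the $j$th factor.
\item Suppose that~$\mu \in M(d,m)$ has~$\mu_a = \mu_b = \mu_c = 1$ for distinct indices~$a, b, c$, and let~$\nu$ list its other entries. The corresponding \defn{$(a,b)$-lock} is the product~$\Gamma \times \Delta_\nu$. Its entrance and exit are the products of~$\Delta_\nu$ with the facets~$x_3 = 0$ and~$x_3 = 1$ of the cube. We identify both with~$\Delta_\mu$ by matching the directions~$e_1, e_2, e_4$ with the factors~$a, b, c$.
\end{itemize}
Any two elements of~$M(d,m)$ are linked by a chain of at most~$d$ connectors: repeatedly move one unit from an entry above its target to an entry below its target.

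\begin{lemma}
\label{lem:bricks}
Let~$Q$ be a connector or a lock.
\begin{enumerate}[(i)]
\item The polytope~$Q$ has at most~$k^m$ vertices if it is a connector, and at most~$6k^m$ vertices if it is a lock.
\item All faces of~$Q$ of dimension at least~$k$ are decomposable.
\item A scaling of~$Q$ has the same values~$s_1, \dots, s_m$ on the entrance and on the exit, and takes no other value on~$Q$. If~$Q$ is an $(a,b)$-lock, then~$s_a = s_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
All simplex factors have dimension at most~$k-1$, and~$43k^{m-3} \le 6k^m$, which gives~(i). By Example~\ref{exm:scalings}, an indecomposable face of a product is a copy of an indecomposable face of one factor. Together with Lemma~\ref{lem:Gamma}, this gives~(ii). For a connector, both the entrance and the exit contain an edge from each factor, so~(iii) follows from Example~\ref{exm:scalings}. For a lock, it follows from Example~\ref{exm:scalings} and Lemma~\ref{lem:Gamma}.
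\end{proof}

\subsection{Decomposable faces in all large dimensions}
\label{subsec:core}

We say that a pair of integers~$(d,m)$ is \defn{suitable} if~$d \ge 4$ and
\[
3 + \frac{d-4}{k-1} \le m \le d-1.
\]
In this case, $d-4$ is a sum of~$m-3$ integers in~$\{1, \dots, k-1\}$. Hence, for any three positions, some element of~$M(d,m)$ has entries~$1$ in these positions.

\begin{proposition}
\label{prop:core}
For each suitable pair~$(d,m)$, there is an indecomposable $d$-polytope~$C(d,m)$ such that
\begin{itemize}
\item it has at most~$2d^2k^m$ vertices,
\item all its proper faces of dimension at least~$k$ are decomposable,
\item two of its facets are affinely isomorphic to~$\Delta_\mu$ for some~$\mu \in M(d,m)$.
\end{itemize}
\end{proposition}

\begin{example}
For~$k = 2$, we have~$m = d-1$, all joints are cubes, and no connector is needed. The polytope~$C(d,d-1)$ is then a sum of~$d-2$ copies of~$\Gamma \times [0,1]^{d-4}$.
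\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Choose an $(i,i+1)$-lock for each~$1 \le i < m$. Link the exit of each lock to the entrance of the next one by at most~$d$ connectors, and let~$C(d,m)$ be the sum of the resulting chain.

Consider scalings of the bricks which agree on the joints. By Lemma~\ref{lem:bricks}\,(iii), they have the same values~$s_1, \dots, s_m$ on all entrances and exits, and take no other value. The locks force~$s_1 = \dots = s_m$. Hence~$C(d,m)$ is indecomposable by Lemma~\ref{lem:chain}.

The assertion on proper faces follows from Lemmas~\ref{lem:chain}\,(i) and~\ref{lem:bricks}\,(ii). The number of vertices is at most~$(m-1)(d+6)k^m \le 2d^2k^m$. Finally, the faces of the first lock are unchanged. Its two facets coming from the facets~$x_3 = 0$ and~$x_1 = 0$ of the cube are not joints, and have the required form.
\end{proof}

\subsection{Prescribed dimensions}
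\label{subsec:prescribed}

It remains to attach an indecomposable face in each dimension outside~$S$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
Set
\[
m := \min \Big( d-1, \; 4 + \Big\lceil \frac{d-4}{k-1} \Big\rceil \Big),
\]
so that~$(d,m)$ is suitable. Let~$U := \{k+1, \dots, d-1\} \smallsetminus S$. Since~$2 \in S$ implies~$3 \in S$, all elements of~$U$ are at least~$4$. For each~$t \in U$, choose integers~$p$ and~$q$ with
\[
p + q = m,
\qquad
3 + \Big\lceil \frac{t-4}{k-1} \Big\rceil \le p \le t-1
\qquad\text{and}\qquad
\Big\lceil \frac{d-t}{k-1} \Big\rceil \le q \le d-t.
\]
This is possible since both ranges are nonempty, their lower ends sum to at most~$m$, and their upper ends sum to~$d-1 \ge m$. Let~$\nu$ be a sequence of~$q$ integers in~$\{1, \dots, k-1\}$ with sum~$d-t$. We consider the brick
\[
B_t := C(t,p) \times \Delta_\nu.
\]
It has at most~$2d^2k^m$ vertices. As its entrance and exit, we take the products of~$\Delta_\nu$ with the two facets given by Proposition~\ref{prop:core}. They are of the form~$\Delta_\mu$ with~$\mu \in M(d,m)$.

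We now build a chain in three steps.
\begin{itemize}
\item We start with the brick~$C(d,m)$, whose exit is one of its two distinguished facets.
\item We append the bricks~$B_t$ for all~$t \in U$, each preceded by at most~$d$ connectors.
\item While the current exit~$\Delta_\mu$ has~$\mu_1 < k-1$, we append the brick~$\Delta_{\mu+e_1}$ with entrance~$\Delta_\mu$. It has at least two factors since~$\mu_1 < d-1$. Its exit is obtained by passing to a facet of the last factor, which is discarded if it becomes a point.
\end{itemize}
The last step uses at most~$d$ bricks, each with at most~$k^m$ vertices. Let~$P$ be the sum of this chain. As~$|U| \le d-4$ and~$m \le 5 + d/(k-1)$, we have
\[
f_0(P) \le \big( 2d^2 + (d-4)(2d^2+d) + d \big) \, k^m \le 2d^3k^m \le 2d^8 \, k^{d/(k-1)}.
\]

The first brick is indecomposable. Each later brick is a product of indecomposable polytopes, and its entrance contains an edge from each factor. By Example~\ref{exm:scalings}, a scaling of such a brick is constant as soon as it is constant on the entrance. Hence~$P$ is indecomposable by Lemma~\ref{lem:chain}.

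Finally, we compute~$\cD(P)$. The last exit has a simplex face of dimension~$k-1 \le d-2$, which is therefore not a joint. Thus~$P$ has indecomposable faces in all dimensions~$2, \dots, k-1$. In dimension at least~$k$, the only indecomposable proper faces of the bricks are the copies of~$C(t,p)$ in~$B_t$, for~$t \in U$. None of them is a joint, since all joints are decomposable. Therefore, $\cD(P) = \{k, \dots, d-1\} \smallsetminus U = S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:growth}]
Theorems~\ref{thm:main} and~\ref{thm:lower} give
\[
\max \Big( \frac{1}{2}, \, \frac{\ln(k-1) - \ln\ln k}{\ln k} \Big) \, L \; \le \; \ln n_d(S) \; \le \; L + 9 \ln d.
\]
Since~$\ln k/(k-1)$ decreases with~$k$, we have~$L \ge \ln d$, which proves~(i). Next, $L \ge \sqrt{d} \, \ln 2$ if~$k \le \sqrt{d}$, and~$L \ge \frac{d}{2k} \ln d$ otherwise. Hence~$L/\ln d \to \infty$ whenever~$d/k \to \infty$. This proves~(ii), using Theorem~\ref{thm:main}\,(ii) when~$k \le 3$. It also proves~(iii), since~$L = O(\ln d)$ when~$d/k$ is bounded.
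\end{proof}

\end{document}
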